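\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{rem}[teor]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\defi}{\equiv}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\one}{\boldsymbol{1}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The extremal process of oriented FPP]
{Oriented first passage percolation on the hypercube: a short proof of the Cox limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kistler, Schertzer and Schmidt showed that the extremal process of oriented first passage percolation on the hypercube converges to a Cox process, directed by a product of two independent exponentials. We give a short, self-contained proof. An exchange argument reduces the control of correlations to pairs of paths which differ by a single detour, so that no enumeration of paths by overlap is needed. One telescoping inequality for Laplace transforms, applied twice, then gives both the Poisson approximation and the law of the random intensity.
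\end{abstract}

\maketitle

\section{Introduction and main results}

Let $e_1,\dots,e_n$ be the unit vectors of $\R^n$. The oriented hypercube has vertex set $\{0,1\}^n$, with an edge \emph{in direction $j$} from $v$ to $v+e_j$ whenever $v_j=0$. All paths in this note follow the orientation, and $\Sigma_n$ denotes the set of the $n!$ paths from $\zero\defi(0,\dots,0)$ to $\one\defi(1,\dots,1)$. The edges carry independent standard exponential weights, and $X_\gamma$ is the total weight of a path $\gamma$. The \emph{first passage time} and the \emph{extremal process} are
\[
m_n\defi\min_{\pi\in\Sigma_n}X_\pi,\qquad\qquad \Xi_n\defi\sum_{\pi\in\Sigma_n}\delta_{n(X_\pi-1)}.
\]
Fill and Pemantle \cite{FP} proved that $m_n\to1$ in probability, as Aldous had conjectured. Kistler, Schertzer and Schmidt found another proof in \cite{KSS1}, and determined the fluctuations in \cite{KSS2}. Our aim is a simpler proof of the latter result.

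\begin{teor}[Extremal process, \cite{KSS2}]\label{main}
Let $Z$ be the product of two independent standard exponentials. As $n\to\infty$, the process $\Xi_n$ converges weakly to the Cox process $\Xi$ with intensity $Ze^{x-1}dx$. Moreover, for every $t\in\R$,
\begin{equation}\label{fpt}
\lim_{n\to\infty}\PP\big(n(m_n-1)\le t\big)=\int_0^\infty\frac{x}{e^{1-t}+x}\,e^{-x}\,dx.
\end{equation}
\end{teor}

Two paths of nearly minimal weight typically share edges only near $\zero$ or near $\one$. Once the weights in these two regions are fixed, the extremal process is therefore nearly Poisson, and each region contributes one factor of $Z$ to its intensity. We take this plan from \cite{KSS2}. There it is carried out with a conditional Chen--Stein theorem, the path counting estimates of \cite{FP}, an approximation by Poisson cascades in the Prohorov metric, and a fixed point argument in Wasserstein space. Two observations replace these tools.

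The first is an \emph{exchange argument}. If two distinct paths both have weight at most $T$, then the second leaves the first along some detours, and one of these detours alone already gives a path of weight at most $T$. To bound the \emph{probability} that a light path has a light neighbor, rather than the expected number of such neighbors, it thus suffices to count single detours. This is immediate.

The second is that an elementary \emph{decoupling inequality} needs no more than this probability. The same inequality, applied to the $n$ edges leaving $\zero$, also yields a recursion for the Laplace transform of each factor of $Z$. No comparison of the hypercube with a tree is required.

The product of two exponentials appeared earlier in the work of Berestycki, Brunet and Shi \cite{BBS} on accessible paths. The recursion \eqref{rec} below, and the argument for its convergence, are essentially theirs. Eide, G\"osgens and Pra{\l}at \cite{EGP} obtain the same mixture for paths with increasing edge weights. They use tree couplings, the Chen--Stein method and a second moment computation over any number of detours, in which single detours turn out to dominate. The exchange argument is related in spirit to Martinsson's first moment count of the competitors of a given path \cite{M}. The decoupling inequality is a variant of familiar arguments: it is proved by telescoping, as in \cite{BS,N}, and its error terms are truncated analogues of those in \cite{AGG}.

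Besides textbook facts on weak convergence, we use only \emph{Harris' inequality} \cite{H,EPW}: two events which are both decreasing in a finite family of independent real random variables are non-negatively correlated.

\section{Strategy of proof}

We work with Laplace functionals. Fix $a\ge0$ and a measurable function $f:\R\to[0,\infty]$ which vanishes on $(a,\infty)$. With the convention $e^{-\infty}=0$, set
\[
\Xi_n(f)\defi\sum_{\pi\in\Sigma_n}f\big(n(X_\pi-1)\big),\qquad g\defi1-e^{-f},\qquad c\defi\int_\R g(x)e^{x-1}dx.
\]
We will show that
\begin{equation}\label{goal}
\lim_{n\to\infty}\E e^{-\Xi_n(f)}=\E e^{-cZ}.
\end{equation}
This implies Theorem \ref{main}. Indeed, the right-hand side is $\E e^{-\Xi(f)}$, and convergence of Laplace functionals for all continuous $f\ge0$ of compact support is equivalent to weak convergence of the point processes, in the vague topology \cite[Theorem 16.16]{K}. Taking instead $f=\infty$ on $(-\infty,t]$ and $f=0$ elsewhere, and integrating out one factor of $Z$, we get
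\[
\PP\big(n(m_n-1)>t\big)\longrightarrow\E\exp(-e^{t-1}Z)=\int_0^\infty\frac{e^{-x}}{1+e^{t-1}x}\,dx,
\]
which is \eqref{fpt}.

We begin with the first moment. A sum of $k\ge1$ standard exponentials has density $t^{k-1}e^{-t}/(k-1)!$, so it is at most $s$ with probability at most $s^k/k!$. Since $t\le e^{t-1}$, we also have
\begin{equation}\label{gamma}
t^{k-1}e^{-t}\le e^{(k-2)(t-1)-1},\qquad t>0.
\end{equation}
Consequently
\begin{equation}\label{mean}
\sum_{\pi\in\Sigma_n}\E g\big(n(X_\pi-1)\big)=\int_{-n}^a g(x)\Big(1+\frac xn\Big)^{n-1}e^{-1-x/n}\,dx\longrightarrow c
\end{equation}
by dominated convergence: for $n\ge4$ the integrand is at most $e^{(a+x)/2}$, by \eqref{gamma}.

The next inequality is our main tool. Its proof is in the appendix.

\begin{lem}[Decoupling]\label{dec}
Let $Y_1,\dots,Y_N$ be random variables with values in $[0,\infty]$. Suppose that for each $i$,
\[
\sum_{j>i}Y_j=R_i+D_i,\qquad\text{where $R_i,D_i\ge0$ and $R_i$ is independent of $Y_i$.}
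\]
Put $P_i\defi1-e^{-Y_i}$ and $Q_i\defi1-e^{-D_i}$. Then
\begin{equation}\label{decbound}
\Big|\E e^{-\sum_iY_i}-e^{-\sum_i\E P_i}\Big|\le\sum_{i=1}^N\Big(\E[P_iQ_i]+\E P_i\,\E Q_i+(\E P_i)^2\Big).
\end{equation}
\end{lem}

To separate the two ends of the hypercube from its bulk, fix $r\ge1$, let $n>2r+2$, and introduce the following objects.
\begin{itemize}
\item[a)] An edge is \emph{outer} if it is among the first $r$ or the last $r$ edges of a path in $\Sigma_n$, and \emph{inner} otherwise. Each $\pi\in\Sigma_n$ has $d\defi n-2r$ inner edges.
\item[b)] $\F$ is the sigma-algebra generated by the outer weights, and
\[
\lambda_{r,n}\defi\sum_{\pi\in\Sigma_n}\E\big[g\big(n(X_\pi-1)\big)\,\big|\,\F\big].
\]
\item[c)] For $\beta>0$,
\[
Z_{r,n}(\beta)\defi\sum_\gamma e^{-\beta X_\gamma},
\]
where $\gamma$ runs over the paths with $r$ edges starting at $\zero$; we also set $Z_{0,n}\defi1$. The same sum over the paths with $r$ edges ending at $\one$ is denoted by $\widetilde Z_{r,n}(\beta)$.
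\end{itemize}
The two sums in c) are independent and have the same law. If $\beta/n\to1$, then
\begin{equation}\label{meanZ}
\E Z_{r,n}(\beta)=\frac{n(n-1)\cdots(n-r+1)}{(1+\beta)^r}\longrightarrow1.
\end{equation}
For a suitable $\beta$, their product bounds $\lambda_{r,n}$ from above up to a constant. A comparison of means then shows that the bound is sharp.

\begin{prop}[The Poisson parameter]\label{param}
For fixed $r$ and $\beta\defi d-2$,
\[
\lim_{n\to\infty}\E\big|\lambda_{r,n}-c\,Z_{r,n}(\beta)\widetilde Z_{r,n}(\beta)\big|=0.
\]
\end{prop}

\begin{proof}
Fix a path $\gamma$ with $r$ edges starting at $\zero$ and a path $\gamma'$ with $r$ edges ending at $\one$, and let $H\defi X_\gamma+X_{\gamma'}$. At most $d!$ paths in $\Sigma_n$ contain both. By \eqref{gamma} and the substitution $x=n(t+H-1)$, their contribution to $\lambda_{r,n}$ is at most
\[
d\int_0^\infty g\big(n(t+H-1)\big)\,t^{d-1}e^{-t}\,dt\le c_ne^{-\beta H},\qquad c_n\defi\int_\R g(x)e^{\beta x/n-1}dx.
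\]
Summing over $\gamma$ and $\gamma'$ gives $\lambda_{r,n}\le c_nZ_{r,n}(\beta)\widetilde Z_{r,n}(\beta)$. Now $c_n\to c$ by dominated convergence. By \eqref{mean} and \eqref{meanZ}, the means of both sides of the last inequality tend to $c$. Their difference is non-negative, so it tends to zero in $L^1$. Finally, replacing $c_n$ by $c$ costs $o(1)$ in $L^1$, again by \eqref{meanZ}.
\end{proof}

The two remaining steps are both applications of Lemma \ref{dec}. They are proved in Sections \ref{sec:ends} and \ref{sec:bulk}.

\begin{prop}[The two ends]\label{ends}
There are random variables $Z_0,Z_1,\dots$ such that:
\begin{itemize}
\item for fixed $r$ and any positive sequence $\beta_n$ with $\beta_n/n\to1$, the variable $Z_{r,n}(\beta_n)$ converges weakly to $Z_r$ as $n\to\infty$;
\item $Z_r$ converges weakly to a standard exponential as $r\to\infty$.
\end{itemize}
\end{prop}

\begin{prop}[The bulk]\label{bulk}
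\[
\lim_{r\to\infty}\limsup_{n\to\infty}\big|\E e^{-\Xi_n(f)}-\E e^{-\lambda_{r,n}}\big|=0.
\]
\end{prop}

Let $\widetilde Z_r$ be an independent copy of $Z_r$. Propositions \ref{param} and \ref{ends} give
\[
\lim_{r\to\infty}\lim_{n\to\infty}\E e^{-\lambda_{r,n}}=\lim_{r\to\infty}\E e^{-cZ_r\widetilde Z_r}=\E e^{-cZ}.
\]
Together with Proposition \ref{bulk}, this proves \eqref{goal}, and hence Theorem \ref{main}.

\begin{rem}
The weights are exponential throughout, as in \cite[Theorem 1]{KSS2}. A side remark in the arXiv version of that paper suggests that only the leading behavior of their law at zero matters, but some further condition is needed. If the weights have density $e^{-2x}$ on $[0,1]$, the computation in \eqref{mean} gives $\E\,\Xi_n((-\infty,0))\to e^{-2}$. By Fatou's lemma the limit cannot then be $\Xi$, for which this mean is $e^{-1}$.
\end{rem}

\section{Proofs}

\subsection{The two ends}\label{sec:ends}
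Here we prove Proposition \ref{ends}. For $z\ge0$ define
\begin{equation}\label{rec}
\phi_0(z)\defi e^{-z},\qquad \phi_r(z)\defi\exp\Big(-\int_0^z\frac{1-\phi_{r-1}(y)}{y}\,dy\Big).
\end{equation}
By induction, $e^{-z}\le\phi_r(z)\le1$. In particular $\phi_r$ is well defined and continuous at zero. By the continuity theorem for Laplace transforms, it suffices to prove that
\begin{gather}
\lim_{n\to\infty}\E e^{-zZ_{r,n}(\beta_n)}=\phi_r(z)\qquad\text{whenever }\beta_n/n\to1,\label{nlim}\\
\Big|\phi_r(z)-\frac1{1+z}\Big|\le2^{-r}z^2.\label{rlim}
\end{gather}

We prove \eqref{nlim} by induction on $r$, the case $r=0$ being trivial. Fix $r\ge1$ and $z>0$, write $\beta=\beta_n$, and let $\xi_i$ be the weight of the edge $(\zero,e_i)$. Sorting the paths by their first direction, we have
\[
zZ_{r,n}(\beta)=\sum_{i=1}^nY_i,\qquad Y_i\defi ze^{-\beta\xi_i}W_i,
\]
where $W_i$ is the copy of $Z_{r-1,n-1}(\beta)$ defined in the face $\{v_i=1\}$.

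The sum $\sum_{j>i}Y_j$ runs over the paths whose first direction is larger than $i$. Let $R_i$ be the contribution of those which never use direction $i$, and $D_i$ the contribution of the others. Then $R_i$ involves only edges in the face $\{v_i=0\}$, so it is independent of $Y_i$.

A fraction $r/n$ of all the paths in $Z_{r,n}(\beta)$ use direction $i$. Hence \eqref{meanZ} gives, uniformly in $i$,
\[
\E Q_i\le\E D_i=O(1/n),\qquad \E P_i\le\E Y_i=O(1/n).
\]
Moreover $1-e^{-x}\le\sqrt x$, and $\xi_i$ is independent of the pair $(W_i,D_i)$. By Cauchy--Schwarz,
\[
\E[P_iQ_i]\le\E\sqrt{Y_iD_i}\le\E\big[e^{-\beta\xi_i/2}\big]\sqrt{z\,\E W_i\,\E D_i}=O(n^{-3/2}).
\]
The right-hand side of \eqref{decbound} is therefore $O(n^{-1/2})$.

It remains to compute $\sum_i\E P_i$. Let $\psi_n$ be the Laplace transform of $W_1$. Substituting $y=ze^{-\beta t}$, we find
\[
\sum_{i=1}^n\E P_i=n\int_0^\infty\big(1-\psi_n(ze^{-\beta t})\big)e^{-t}\,dt=\frac n\beta\int_0^z\frac{1-\psi_n(y)}{y}\Big(\frac yz\Big)^{1/\beta}dy.
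\]
Since $\beta_n/(n-1)\to1$, the induction hypothesis gives $\psi_n\to\phi_{r-1}$ pointwise. The last integrand lies between $0$ and $\E W_1=O(1)$. By dominated convergence $\sum_i\E P_i\to-\ln\phi_r(z)$, and Lemma \ref{dec} yields \eqref{nlim}.

For $r=0$, the bound \eqref{rlim} holds because $e^{-z}$ and $1/(1+z)$ both lie in $[1-z,1-z+z^2]$. The function $1/(1+z)$ is a fixed point of the recursion \eqref{rec}, and $|e^{-u}-e^{-v}|\le|u-v|$ for $u,v\ge0$. Thus, by induction,
\[
\Big|\phi_r(z)-\frac1{1+z}\Big|\le\int_0^z\Big|\phi_{r-1}(y)-\frac1{1+y}\Big|\frac{dy}y\le\int_0^z2^{1-r}y\,dy=2^{-r}z^2.
\]
This proves Proposition \ref{ends}. \hfill$\square$

\subsection{The bulk}\label{sec:bulk}
Here we prove Proposition \ref{bulk}. Set $T\defi1+a/n$, so that $T\ge1$ and $T^n\le e^a$. Call $\pi\in\Sigma_n$ \emph{light} if $X_\pi\le T$; only light paths contribute to $\Xi_n(f)$. Two distinct paths in $\Sigma_n$ are \emph{neighbors} if they share an inner edge. Consider the events
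\[
L_\pi\defi\{\pi\text{ is light}\},\qquad B_\pi\defi\{\text{some neighbor of $\pi$ is light}\}.
\]
The proposition follows from two lemmas.

\begin{lem}\label{red}
\[
\big|\E e^{-\Xi_n(f)}-\E e^{-\lambda_{r,n}}\big|\le2\sum_{\pi\in\Sigma_n}\PP(L_\pi\cap B_\pi)+\frac{e^{2a}}{(n-2r)!}.
\]
\end{lem}

\begin{lem}\label{iso}
There is an absolute constant $C$ such that
\[
\sum_{\pi\in\Sigma_n}\PP(L_\pi\cap B_\pi)\le e^{2a}\bigg(\frac Cn+\sum_{k>r}(k+1)\Big(\frac23\Big)^k\bigg).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{red}]
Freeze the outer weights, order $\Sigma_n$ arbitrarily, and apply Lemma \ref{dec} to $Y_\pi\defi f(n(X_\pi-1))$. Among the paths which come after $\pi$, put the neighbors of $\pi$ into $D_\pi$ and the rest into $R_\pi$. Given $\F$, the variables $Y_\pi$ and $R_\pi$ depend on disjoint sets of weights, so they are independent. Also $\sum_\pi\E[P_\pi|\F]=\lambda_{r,n}$.

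The variables $P_\pi$ and $Q_\pi$ are at most $1$, and vanish outside $L_\pi$ and $B_\pi$ respectively. Both events are decreasing in the inner weights, so Harris' inequality gives $\PP(L_\pi|\F)\PP(B_\pi|\F)\le\PP(L_\pi\cap B_\pi|\F)$. Hence
\[
\big|\E[e^{-\Xi_n(f)}|\F]-e^{-\lambda_{r,n}}\big|\le\sum_{\pi\in\Sigma_n}\Big(2\,\PP(L_\pi\cap B_\pi|\F)+\PP(L_\pi|\F)^2\Big).
\]
Take expectations, and use $\PP(L_\pi|\F)\le T^d/d!\le e^a/d!$ and $\sum_\pi\PP(L_\pi)\le T^n\le e^a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{iso}]
A \emph{detour} of $\pi$ is a path with $\ell\ge2$ edges whose endpoints lie on $\pi$ and whose other vertices do not. Substituting it for the segment of $\pi$ between these endpoints gives a path in $\Sigma_n$ which shares exactly $k\defi n-\ell$ edges with $\pi$. There are at most $(k+1)\,\ell!$ detours of length $\ell$: choose the starting vertex, and then the order of the $\ell$ directions.

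\smallskip
\emph{The exchange.} Suppose that $\pi$ and a neighbor $\pi'$ are both light. Cut $\pi'$ at the vertices it shares with $\pi$. Since both paths are oriented, each piece is either an edge of $\pi$ or a detour of $\pi$, and different detours replace edge-disjoint segments of $\pi$. Let $\Delta_1,\dots,\Delta_s$, with $s\ge1$, be the changes of weight caused by these detours. Then
\[
\Delta_1+\dots+\Delta_s=X_{\pi'}-X_\pi\le T-X_\pi.
\]
The right-hand side is non-negative, so the $\Delta_j$ cannot all exceed it. Thus $X_\pi+\Delta_j\le T$ for some $j$: substituting this one detour into $\pi$ gives a light path $\pi''$. The detour lies entirely before or entirely after an inner edge shared by $\pi$ and $\pi'$. Its length therefore satisfies $2\le\ell<n-r$.

\smallskip
\emph{The union bound.} For a given detour of length $\ell$ in this range, condition on the total weight $t$ of the $k$ edges common to $\pi$ and $\pi''$. The two remaining segments are independent, so
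\[
\PP(\pi\text{ and }\pi''\text{ are light})\le\int_0^T\frac{t^{k-1}}{(k-1)!}\bigg(\frac{(T-t)^\ell}{\ell!}\bigg)^2dt=\frac{T^{n+\ell}\,(2\ell)!}{(\ell!)^2\,(n+\ell)!}.
\]
Summing over the $n!$ paths $\pi$ and their detours, and using $T^{n+\ell}\le e^{2a}$, we obtain
\begin{equation}\label{union}
\sum_{\pi\in\Sigma_n}\PP(L_\pi\cap B_\pi)\le e^{2a}\sum_{\ell=2}^{n-r-1}(k+1)\rho_\ell,
\end{equation}
where $k=n-\ell$ as before, and
\[
\rho_\ell\defi\frac{n!\,(2\ell)!}{\ell!\,(n+\ell)!}=\prod_{i=1}^\ell\frac{\ell+i}{n+i}=\prod_{i=1}^k\frac{\ell+i}{2\ell+i}.
\]
If $\ell\le n/2$, every factor of the first product is at most $2/3$. Treating the first two factors separately gives $(k+1)\rho_\ell\le n^{-1}(\ell+2)^2(2/3)^{\ell-2}$, and these terms add up to at most $C/n$. If $\ell>n/2$, then $k<\ell$ and every factor of the second product is at most $2/3$, so that $\rho_\ell\le(2/3)^k$. Since $k>r$ in \eqref{union}, the lemma follows.
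\end{proof}

Letting $n\to\infty$ and then $r\to\infty$ in Lemmas \ref{red} and \ref{iso} proves Proposition \ref{bulk}. \hfill$\square$

\section*{Appendix: the decoupling inequality}

We prove Lemma \ref{dec}. Let $p_i\defi\E P_i$, $S_i\defi Y_i+\dots+Y_N$ and $u_i\defi\E e^{-S_i}$, with $S_{N+1}\defi0$ and $u_{N+1}\defi1$. We have
\[
e^{-S_i}=(1-P_i)\,e^{-S_{i+1}},\qquad e^{-S_{i+1}}=e^{-R_i}-e^{-R_i}Q_i.
\]
Since $P_i$ and $R_i$ are independent,
\[
u_i-(1-p_i)u_{i+1}=-\Cov\big(P_i,e^{-S_{i+1}}\big)=\Cov\big(P_i,e^{-R_i}Q_i\big).
\]
This is at most $\E[P_iQ_i]+p_i\,\E Q_i$ in absolute value. As $|1-p_i-e^{-p_i}|\le p_i^2$, it follows that $|u_i-e^{-p_i}u_{i+1}|$ is bounded by the $i$-th summand in \eqref{decbound}. The lemma now follows from the telescoping identity
\[
u_1-e^{-(p_1+\dots+p_N)}=\sum_{i=1}^Ne^{-(p_1+\dots+p_{i-1})}\big(u_i-e^{-p_i}u_{i+1}\big).
\]
\hfill$\square$

\end{document}
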